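\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectrally Stable Breathers for a Periodic Klein-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small The $\phi^4$ equation with suitable periodic step coefficients has breather solutions. Chirilus-Bruckner, Cuevas-Maraver and Kevrekidis [arXiv:2407.10766] computed such breathers, found them unstable in the cases they examined, and asked whether models of this class admit spectrally stable ones. We prove that they do. We use their step medium at high contrast, with a constant cubic coefficient, and tune the mass term to the second spectral gap. For every pattern of signs on $N$ consecutive layers we construct a breather and determine all of its Floquet spectrum off the unit circle. There is one real pair of multipliers for each pair of neighboring layers oscillating in phase, with explicit asymptotics, and nothing else. In particular, the one-layer breather and the alternating breathers are spectrally stable in the energy space. This holds although infinitely many phonon bands of opposite Krein signature overlap.
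\end{abstract}

\section{Introduction}

The sine-Gordon breather is the standard example of a wave that is periodic in time and localized in space. It is also a fragile one: almost any analytic change of the nonlinearity destroys the breather family \cite{BMW94,Den93}. The mechanism is that harmonics of the breather frequency meet the continuous spectrum and radiate.

On lattices the phonon spectrum is bounded and this obstruction can be avoided. Breathers can be continued from the limit of uncoupled oscillators \cite{MA94}, and their stability near that limit is well understood \cite{A97,ACSA03,KK09,PS12}.

For continuum equations, periodic coefficients offer another way out, since they can open a spectral gap at each odd harmonic. This was first achieved in \cite{BCLS11}. Variational methods have since produced breathers in further periodic and perturbed periodic media \cite{HR19,HOR25}. These are existence results. Stability was taken up by Chirilus-Bruckner, Cuevas-Maraver and Kevrekidis \cite{CCK24}, who extended the construction of \cite{BCLS11} to a family of step coefficients and computed the Floquet spectrum numerically. The breathers they examined all had an unstable real multiplier. They left open whether any model of this kind has spectrally stable breathers. We know of no rigorous stability or instability theorem in this setting.

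In the present paper we answer their question affirmatively, within their family of step media. We construct breathers at twice the Bragg frequency and decide the spectral stability of each one. Some have real multipliers off the unit circle, which is the type of instability observed in \cite{CCK24}. The others have their entire spectrum on the unit circle.

The main difficulty is absent from weakly coupled lattices. There are infinitely many phonon bands, and modulo twice the breather frequency those of positive frequency overlap those of negative frequency. An internal mode lying in this overlap could cause an oscillatory instability, however small the breather is. We show that the mass term moves all upper band edges out of the overlap. At the lower edges, which remain in it, a hard nonlinearity is repulsive.

The paper is organized as follows. Section 2 states the main theorem, describes the band structure and constructs the breathers. Section 3 contains the stability analysis. Section 4 summarizes the findings and lists open problems.

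\section{Mathematical Setup and Main Result}

We consider
\begin{equation}\label{eq:orig}
s(x)\partial_t^2u=\partial_x^2u-q(x)u+\rho u^3,\qquad x,t\in\R,
\end{equation}
with a constant $\rho<0$ and the $1$-periodic step function of \cite{CCK24}. For $p\in(3/8,1/2)$ this function is
\[
s=\eta^{-2}\ \text{ on }[p,1-p),\qquad s=1\ \text{ elsewhere on }[0,1),\qquad \eta:=\frac{3(1-2p)}{2p}.
\]
As in \cite{CCK24}, $q$ is a constant multiple of $s$. We choose
\[
q=\Big(\frac{\pi}{2p}\Big)^2 m\,s,\qquad m=\frac54-\eps^2 .
\]
Multiplying $x,t$ by $\pi/(2p)$ and $u$ by $2p\sqrt{|\rho|}/\pi$, and translating $x$, gives
\begin{equation}\label{eq:KG}
s(x)\partial_t^2u=\partial_x^2u-m\,s(x)u-u^3 .
\end{equation}
With $x_j=j\pi(1+\eta/3)$, we now have $s=1$ on the \emph{light layers} $I_j=[x_j,x_j+\pi]$ and $s=\eta^{-2}$ on the \emph{heavy layers} $H_j=[x_j+\pi,x_{j+1}]$. The Bragg frequency used in \cite{CCK24} becomes $3/4$. We set
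\[
\omega=\frac32,\qquad T=\frac{2\pi}{\omega},\qquad \delta=\eps^2+\frac{\eta}{\eps^2},\qquad
\varphi_j(x)=\sin(x-x_j)\,\mathbf 1_{I_j}(x).
\]
Note that $\sqrt\eta\le\delta$.

\begin{Definition}[\underline{Breathers and spectral stability}]
A breather is a real, nonconstant, $T$-periodic solution $u$ of \eqref{eq:KG} that decays exponentially in $x$. Its monodromy operator $\mathcal M$ is the time-$T$ map of
\begin{equation}\label{eq:lin}
s\,\partial_t^2\Xi=\partial_x^2\Xi-m\,s\,\Xi-3u^2\Xi
\end{equation}
on the energy space $H^1(\R)\times L^2(\R)$. The breather is spectrally stable if $\spec\mathcal M$ lies on the unit circle.
\end{Definition}

\begin{Definition}[\underline{Sign patterns}]
For $\sigma\in\{\pm1\}^N$, let $n_+$ be the number of $j$ with $\sigma_j=\sigma_{j+1}$. Let $Q$ be the symmetric $N\times N$ matrix with
\[
c^{\top}Qc=\sum_{j=1}^{N-1}\sigma_j\sigma_{j+1}(c_{j+1}-c_j)^2 .
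\]
\end{Definition}

The matrix $Q$ is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple. By Sylvester's law of inertia, one of them is zero and exactly $n_+$ are positive. We denote the positive ones by $\mu_1,\dots,\mu_{n_+}$.

\begin{Theorem}[\underline{Stable and unstable breathers}]\label{thm}
For each $N\ge1$ there are $\delta_0,C>0$ such that the following holds whenever $\delta\le\delta_0$ and $\sigma\in\{\pm1\}^N$.
\begin{itemize}
\item[(i)] Equation \eqref{eq:KG} has a breather $u$, even in $t$, with
\[
\Big|u(x,t)-\frac43\,\eps\cos(\omega t)\sum_{j=1}^N\sigma_j\varphi_j(x)\Big|\le C\eps\delta\,e^{-|x|}.
\]
\item[(ii)] The spectrum of $\mathcal M$ off the unit circle consists exactly of the $2n_+$ real eigenvalues $e^{\pm\Lambda_iT}$, $1\le i\le n_+$, where
\begin{equation}\label{eq:rate}
\Lambda_i^2=\frac{8\mu_i}{9\sqrt3\,\pi}\,\eta\,\eps^2\,\big(1+O(\delta)\big).
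\end{equation}
\end{itemize}
Hence $u$ is spectrally stable if and only if $N=1$ or the signs $\sigma_j$ alternate.
\end{Theorem}

\noindent{\bf Remark.} The hypothesis holds for $\sqrt{2\eta/\delta_0}\le\eps\le\sqrt{\delta_0/2}$. Thus every $p$ close enough to $1/2$ is covered, on an interval of amplitudes whose upper end does not depend on $p$. No symmetry is imposed on the perturbations.

\medskip
\noindent{\bf Related work.} The construction adapts the anti-continuum idea of MacKay and Aubry \cite{MA94}, with the heavy layers providing the weak coupling. For lattices, the sign rule and the matrix $Q$ are known from \cite{ACSA03,PKF05,KK09,PS12}. Lemma~\ref{lem:krein} below is a quantitative form of Krein's signature argument; see \cite{A97}. Overlapping signatures were studied for lattice breathers in \cite{MaA98}, and oscillatory instabilities caused by resonant internal modes of gap solitons in \cite{PSK04}. Our treatment of the overlap uses the splitting of a Green's function into a singular rank-one part and a remainder, as in Simon's analysis of weakly bound states \cite{S76}.

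\medskip
From now on $\delta$ is small. Constants in estimates depend only on $N$, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{The band structure at high contrast}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\R,s\,dx)$. In this space $A=-s^{-1}\partial_x^2$, with domain $H^2(\R)$, is self-adjoint and nonnegative. We will study
\begin{equation}\label{eq:ode}
f''+z\,s f=h,\qquad z=\kappa^2 .
\end{equation}
For $h=0$ and any $r>0$, the vector $y=(f/r,\,f'/\kappa)^\top$ is carried from $x_j$ to $x_{j+1}$ by
\[
M=\begin{pmatrix}\cos\frac{\pi\kappa}3&\frac{\eta}{r}\sin\frac{\pi\kappa}3\\[2pt]-\frac{r}{\eta}\sin\frac{\pi\kappa}3&\cos\frac{\pi\kappa}3\end{pmatrix}
\begin{pmatrix}\cos\pi\kappa&\frac1r\sin\pi\kappa\\[2pt]-r\sin\pi\kappa&\cos\pi\kappa\end{pmatrix}.
\]
Its trace is the discriminant
\[
\mathcal D(\kappa)=2\cos\pi\kappa\,\cos\tfrac{\pi\kappa}3-(\eta+\eta^{-1})\sin\pi\kappa\,\sin\tfrac{\pi\kappa}3 ,
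\]
which is even and has period $3=2\omega$. By Floquet theory \cite{E73},
\[
\spec A=\{\kappa^2:\kappa\in S\},\qquad S=\{\kappa\in\R:|\mathcal D(\kappa)|\le2\}.
\]
Near an integer $n$ we take $r=r_n$ and write $\kappa=n+r_n\zeta$, where $r_n=\sqrt\eta$ if $3\mid n$ and $r_n=\eta$ otherwise.

\begin{Lemma}[\underline{Narrow bands}]\label{lem:bands}
For small $\eta$, the set $S$ is a disjoint union of compact intervals $S_n\subset[n-Cr_n,n+Cr_n]$, $n\in\Z$, with $S_{-n}=-S_n$ and $S_{n+3}=S_n+3$.

Let $\zeta_-<\zeta_+$ correspond to the endpoints of $S_n$. On any fixed complex disc $|\zeta|\le\zeta_0$, uniformly in $n$ and small $\eta$, the matrix $M$ is bounded and
\begin{equation}\label{eq:disc}
|\mathcal D^2-4|\asymp|\zeta-\zeta_-|\,|\zeta-\zeta_+|\times\begin{cases}|\zeta|^2,&3\mid n,\\ 1,&3\nmid n.\end{cases}
\end{equation}
If $3\mid n$, then $M=\mathrm{Id}$ at $\zeta=0$.
\end{Lemma}

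\begin{proof}
On $S$ we have $|\sin\pi\kappa\,\sin\frac{\pi\kappa}3|\le4\eta$, so $|\kappa-n|\le Cr_n$ for some $n$. The claims about $M$ follow by inspecting its two factors. As $\eta\to0$, locally uniformly in complex $\zeta$,
\[
\mathcal D\to 2-\tfrac13\pi^2\zeta^2\quad(3\mid n),\qquad
\mathcal D\to-1\pm\tfrac{\sqrt3}2\pi\zeta\quad(n\equiv\pm1\bmod3).
\]
The limit of $\mathcal D^2-4$ has two simple real zeros and, if $3\mid n$, a double zero at $0$. The simple zeros persist by Hurwitz's theorem, and they stay real by conjugation symmetry. The double zero is exact for every $\eta$, because $\mathcal D(n)=2$ and $\mathcal D$ is even about $n$. After these zeros are divided out, $\mathcal D^2-4$ converges to a positive constant. This proves \eqref{eq:disc} and shows that $S_n$ is an interval. The symmetries of the $S_n$ are those of $\mathcal D$.
\end{proof}

Next we record estimates for \eqref{eq:ode} on single layers, assuming $|\Im\kappa|\le1$. On a heavy layer $[a,b]$, variation of constants gives
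\begin{equation}\label{eq:heavy}
f(x)=\frac{\eta}{\kappa\sin\frac{\pi\kappa}3}\Big[f'(a)\cos\frac{\kappa(b-x)}\eta-f'(b)\cos\frac{\kappa(x-a)}\eta+O\Big(\int_a^b|h|\Big)\Big].
\end{equation}
On a light layer $I_j$, let $|f|_\partial=|f(x_j)|+|f(x_j+\pi)|$. The solution of the Dirichlet problem satisfies
\begin{equation}\label{eq:light}
\sup_{I_j}\big(|\kappa f|+|f'|\big)\le\frac{C}{|\sin\pi\kappa|}\Big(|\kappa|\,|f|_\partial+\int_{I_j}|h|\Big).
\end{equation}
Define the projection $Ph=\frac2\pi\sum_{j\in\Z}\varphi_j\int h\varphi_j\,dx$, and write the equation on $I_j$ as $f''+f=h-(z-1)f$. Testing with $\varphi_j$ and solving from $x_j$ give, respectively,
\begin{equation}\label{eq:proj}
\begin{aligned}
\|(z-1)Pf-Ph\|_{C^1(I_j)}&\le C|f|_\partial,\\
\|f-Pf\|_{C^1(I_j)}&\le C\Big(|f|_\partial+\int_{I_j}|h|+|z-1|\int_{I_j}|f|\Big).
\end{aligned}
\end{equation}

For $\beta\in\{0,1\}$, let $Y_\beta$ be the space of continuous functions that are $C^1$ on each $I_j$ and have finite norm
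\[
\|f\|_\beta=\sup_{\R}e^{\beta|x|}|f|+\sup_{\bigcup I_j}e^{\beta|x|}|f'| .
\]
Source terms are measured by $[h]_\beta=\sup_je^{\beta|x_j|}\int_{x_j}^{x_{j+1}}|h|$.

\begin{Lemma}[\underline{Decoupling of the layers}]\label{lem:G}
There is $C_0$ such that, for small $\eta$ and $[h]_\beta<\infty$, equation \eqref{eq:ode} has a unique bounded solution $f=G(z)h$, analytic in $z$, in each of the following cases.
\begin{itemize}
\item[(a)] $\dist(\kappa,\Z)\ge\frac14$ and $|\Im\kappa|\le1$. Then
$\|f\|_\beta+|\kappa|\sup e^{\beta|x|}|f|\le C[h]_\beta$.
\item[(b)] $C_0\eta\le|z-1|\le\frac14$. Then
\[
\|(z-1)f-Ph\|_\beta\le C\Big(|z-1|+\frac{\eta}{|z-1|}\Big)[h]_\beta .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Prescribe values at all interfaces and solve the Dirichlet problems on the light layers. Use the resulting derivatives as Neumann data on the heavy layers, and read off new interface values. Solutions of \eqref{eq:ode} correspond to fixed points of this affine map.

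The map couples only neighboring interfaces. By \eqref{eq:heavy} and \eqref{eq:light}, its linear part has weighted supremum norm at most $C\eta/|\sin\pi\kappa|$. This is $O(\eta)$ in case (a) and $O(\eta/|z-1|)$ in case (b). So the map is a contraction if $C_0$ is large, and its fixed point is analytic in $z$, with norm at most $C\eta[h]_\beta/|\kappa\sin\pi\kappa|$.

Inserting this bound in \eqref{eq:light} and \eqref{eq:heavy} proves (a). In case (b) it gives $\|f\|_\beta\le C[h]_\beta/|z-1|$, with an extra factor $\eta$ on the heavy layers. The claim then follows from \eqref{eq:proj}.
\end{proof}

\subsection{Existence result}

We expand in odd harmonics, $w=\sum_{k\text{ odd}}w_k(x)e^{ik\omega t}$. Let $\mathcal P$ act as $P$ on the harmonics $k=\pm1$ and as zero on the others. Put
\[
w^0=\tfrac43\cos(\omega t)\sum_{j=1}^N\sigma_j\varphi_j .
\]
Since $P\varphi_j^3=\frac34\varphi_j$, we have $\mathcal P\big((w^0)^3\big)=w^0$. For the same reason, the map $\xi\mapsto\mathcal P\big(3(w^0)^2\xi\big)$ acts on $\varphi_j\,(a^+e^{i\omega t}+a^-e^{-i\omega t})$ as
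\begin{equation}\label{eq:21}
\begin{pmatrix}a^+\\a^-\end{pmatrix}\mapsto\begin{pmatrix}2&1\\1&2\end{pmatrix}\begin{pmatrix}a^+\\a^-\end{pmatrix}\quad\text{if }1\le j\le N,
\end{equation}
and as zero for all other $j$.

\begin{Proposition}[\underline{Existence of breathers}]\label{prop:ex}
Equation \eqref{eq:KG} has a solution $u=\eps w$, with $w_k=w_{-k}$ real, such that
\begin{equation}\label{eq:w}
\sum_kk^2\|w_k-w_k^0\|_1\le C\delta .
\end{equation}
\end{Proposition}

\begin{proof}
We work with real coefficients $w_k=w_{-k}$ in the norm $\sum k^2\|w_k\|_1$, in which triple products are bounded. Equation \eqref{eq:KG} reads
\[
w=R(w^3),\qquad (Rh)_k=\eps^2G(k^2\omega^2-m)h_k .
\]
For $k=\pm1$ we have $k^2\omega^2-m=1+\eps^2$. For $|k|\ge3$ the number $\sqrt{k^2\omega^2-m}$ lies within $0.15$ of $|k|\omega\in\Z+\frac12$. Hence $R=\mathcal P+O(\delta)$ by Lemma~\ref{lem:G}.

Let $L\xi=\xi-\mathcal P(3(w^0)^2\xi)$. Then $(1-\mathcal P)L=1-\mathcal P$. On the range of $\mathcal P$ we have $a^+=a^-$, so by \eqref{eq:21} the operator $L$ acts on each layer as $-2$ or $1$. Thus $L^{-1}$ is uniformly bounded. The map $w\mapsto w-L^{-1}(w-R(w^3))$ moves $w^0$ by $O(\delta)$, and its derivative is $O(\delta)$ on a ball of radius $C\delta$ about $w^0$. It therefore has a fixed point in that ball.
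\end{proof}

This proves Theorem~\ref{thm}(i). By \eqref{eq:w} and the equation, $\partial_t^2u$ and $\partial_x^2u$ are bounded and decay exponentially, so $u$ is a strong solution.

\section{Stability of the breathers}

{\bf Floquet formulation.} Since $u^2$ has period $T/2$, we have $\mathcal M=\mathcal N^2$, where $\mathcal N$ is the time-$T/2$ map of \eqref{eq:lin}. Without the term $3u^2\Xi$, this map is unitary for the energy $\|\partial_t\Xi\|^2+\|(A+m)^{1/2}\Xi\|^2$. Multiplication by $u^2/s$ is compact from $H^1$ to $L^2$ and norm continuous in $t$. By Duhamel's formula, $\mathcal N$ is a compact perturbation of a unitary operator. By the Fredholm alternative, its spectrum off the unit circle consists of eigenvalues.

Write such an eigenvalue as $-e^{i\nu T/2}$, with $\Im\nu\neq0$ and $|\Re\nu|\le\omega$. We call $\nu$ a \emph{nonreal exponent}. The spectrum of $\mathcal M$ off the unit circle consists of the corresponding numbers $e^{i\nu T}$. Gronwall's inequality for the energy gives
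\begin{equation}\label{eq:imnu}
|\Im\nu|\le C\eps^2 .
\end{equation}
The eigenfunction yields a solution $\Xi=e^{i\nu t}\xi$, where $\xi=\sum_{k\text{ odd}}\xi_ke^{ik\omega t}$ and $\sum k^2\|\xi_k\|^2<\infty$. Its coefficients $\xi_k\in H^2$ satisfy
\begin{equation}\label{eq:modes}
\xi_k''+z_ks\,\xi_k=h_k,\qquad h=3u^2\xi,\qquad z_k=(\nu+k\omega)^2-m .
\end{equation}
Set $\alpha_k=\Re\nu+k\omega$. Multiply \eqref{eq:modes} by $\bar\xi_k$, integrate, take imaginary parts and sum over $k$. Since $u^2$ is real and $\Im z_k=2\alpha_k\Im\nu$, we obtain
\begin{equation}\label{eq:krein}
\sum_k\alpha_k\|\xi_k\|^2=0 .
\end{equation}

\subsection{Locating the resonances}

\begin{Lemma}[\underline{Both signatures must resonate}]\label{lem:krein}
There is $C_1$ such that for every nonreal exponent the inequality $\dist(z_k,\spec A)<C_1\eps^2$ holds for some $k$ with $\alpha_k>\frac12$, and also for some $k$ with $\alpha_k<-\frac12$.
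\end{Lemma}

\begin{proof}
Let $E=\sum|k|\,\|\xi_k\|^2$. By \eqref{eq:w}, Young's inequality and $s\ge1$, we have $\sum|k|\,\|h_k/s\|^2\le C\eps^4E$. Suppose that $\dist(z_k,\spec A)\ge C_1\eps^2$ whenever $\alpha_k\le\frac12$. Then \eqref{eq:modes} gives
\[
\sum_{\alpha_k\le1/2}|k|\,\|\xi_k\|^2\le CC_1^{-2}E .
\]
Using \eqref{eq:krein}, we also get
\[
\sum_{\alpha_k>1/2}|k|\,\|\xi_k\|^2\le C\sum_{\alpha_k>0}\alpha_k\|\xi_k\|^2=C\sum_{\alpha_k<0}|\alpha_k|\,\|\xi_k\|^2\le CC_1^{-2}E .
\]
For large $C_1$ this forces $E=0$, a contradiction. So the inequality of the lemma holds for some $k$ with $\alpha_k\le\frac12$. If $|\alpha_k|\le\frac12$, then $\Re z_k\le-\frac34$, so in fact $\alpha_k<-\frac12$. The other sign is treated in the same way.
\end{proof}

\begin{Lemma}[\underline{Two possible resonances}]\label{lem:two}
Every nonreal exponent satisfies either $|\nu|\le C\eps^2$, or $\alpha_k\in S$ for all odd $k$.
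\end{Lemma}

\begin{proof}
Let $\alpha$ and $-\alpha'$ be the positive and the negative value of $\alpha_k$ given by Lemma~\ref{lem:krein}. Then $\alpha+\alpha'\in3\Z$. By \eqref{eq:imnu}, there are nonnegative $\kappa\in S_n$ and $\kappa'\in S_{n'}$ with
\begin{equation}\label{eq:alpha}
\alpha^2=\kappa^2+\tfrac54+O(\eps^2),\qquad \alpha'^2=\kappa'^2+\tfrac54+O(\eps^2).
\end{equation}
Put $d_n=\sqrt{n^2+5/4}-n$. By Lemma~\ref{lem:bands}, the integer $\alpha+\alpha'-n-n'$ equals $d_n+d_{n'}+O(\delta)$. Now
\[
d_0=1.118\ldots,\qquad d_1=\tfrac12,\qquad 0<d_n<0.3\quad(n\ge2).
\]
This leaves two cases.

In the first, $n=n'=1$. Then $\kappa=1+O(\eta)$, so $\alpha=\omega+O(\eps^2)$. Together with $|\Re\nu|\le\omega$ and \eqref{eq:imnu}, this gives $|\nu|\le C\eps^2$.

In the second, $n,n'\ge2$ and $\alpha+\alpha'=n+n'$. Since $n+n'\in3\Z$, Lemma~\ref{lem:bands} gives $n+n'-S_{n'}=S_n$. By \eqref{eq:alpha},
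\[
\kappa<\alpha=n+n'-\alpha'<n+n'-\kappa' .
\]
Both bounds lie in the interval $S_n$, so $\alpha\in S_n$. All the $\alpha_k$ are congruent modulo $3$, hence they all lie in $S$.
\end{proof}

\subsection{The overlapping bands}

The second case of Lemma~\ref{lem:two} is a true resonance. The phonon frequencies $\pm\sqrt{\kappa^2+m}$ approach $\pm\kappa$ as $\kappa\to\infty$. So every interior point of $S$ is covered, modulo $2\omega$, by infinitely many bands of each sign. The resolvent is unbounded near the band edges there, even between weighted spaces. Its real part, however, is bounded from one side.

\begin{Lemma}[\underline{One-sided resolvent bound}]\label{lem:one}
Let $\Re\Omega\in S$, $0<|\Im\Omega|\le\frac1{10}$ and $z=\Omega^2-m$. Then $z\notin\spec A$, and
\[
\Re\big\langle(A-z)^{-1}(h/s),\,h/s\big\rangle\ge-C\int(1+|x|)^4|h|^2\,dx,
\]
with $C$ independent of $\Omega$, $\eps$ and $\eta$.
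\end{Lemma}

\begin{proof}
The number $z$ is nonreal or negative, so $z\notin\spec A$. If $\dist(z,\spec A)\ge\frac18$, the bound follows from $\|h/s\|^2\le\int|h|^2$. Assume therefore that $|z-\kappa_0^2|<\frac18$ with $0\le\kappa_0\in S_{n'}$. Replacing $\Omega$ by $-\Omega$ if necessary, let $0\le\alpha:=\Re\Omega\in S_n=[\kappa_-,\kappa_+]$.

\smallskip
\emph{Step 1: the position of $z$.} Taking real parts gives $1.1<\alpha^2-\kappa_0^2<1.4$. If $n'<n$, then $\alpha^2-\kappa_0^2=(n^2-n'^2)(1+O(\sqrt\eta))$. This is impossible, since $n^2-n'^2$ is $1$ or at least $3$. Hence $n'=n\ge1$ and $\kappa_+^2-\kappa_-^2>1$, which implies
\begin{equation}\label{eq:wide}
nr_n\ge C^{-1}.
\end{equation}
Let $\kappa=\sqrt z$ with $\Re\kappa\ge0$. Then $|\kappa-\kappa_0|\le C/n\le Cr_n$. So $\kappa=n+r_n\zeta$ with $|\zeta|\le\zeta_0$, where $\zeta_0$ is an absolute constant. Moreover $\Re z\le\kappa_+^2-1$, so $|\kappa-\kappa_+|\ge1/(Cn)$. That is,
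\begin{equation}\label{eq:top}
|\zeta-\zeta_+|\ge\frac1{Cnr_n}.
\end{equation}

\emph{Step 2: the Green's function.} On $[x_j,x_{j+1})$, a homogeneous solution of \eqref{eq:ode} has the form $f(x)=\Phi(x)^\top y(x_j)$. The periodic vector $\Phi$ is analytic in $\zeta$ and uniformly bounded on fixed discs. Indeed, in terms of the value of $y$ at the left end of a layer, $f$ is a cosine plus a sine with coefficients $r_ny_1,\,y_2$ on a light layer and $r_ny_1,\,\eta y_2$ on a heavy one.

Let $\chi^{\pm1}$, with $|\chi|<1$, be the eigenvalues of $M$, and let $y_\pm$ be eigenvectors. The corresponding solutions decay at $\pm\infty$ and have Wronskian $\kappa r_n\det(y_+,y_-)$. Also $y_+y_-^\top/\det(y_+,y_-)=\Pi J$, where
\[
\Pi=\frac12+\frac{M-\mathcal D/2}{\chi-\chi^{-1}},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Here $\Pi$ is the eigenprojection onto $y_+$. Hence $(A-z)^{-1}(h/s)=\int g(\cdot,x')h(x')\,dx'$, with a symmetric kernel given for $x\ge x'$ by
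\begin{equation}\label{eq:green}
g(x,x')=\frac{\chi^{\,j-j'}}{\kappa r_n}\,\Phi(x)^\top\Pi J\,\Phi(x'),
\end{equation}
where $x\in[x_j,x_{j+1})$ and $x'\in[x_{j'},x_{j'+1})$.

We have $(\chi-\chi^{-1})^2=\mathcal D^2-4$, and $M-\mathcal D/2=O(|\zeta|)$ if $3\mid n$. So \eqref{eq:disc} gives
\[
|\Pi|\le C|\zeta-\zeta_-|^{-1/2}|\zeta-\zeta_+|^{-1/2}.
\]
Fix a small absolute constant $c_0$. If $|\zeta-\zeta_-|\ge c_0$, then \eqref{eq:wide} and \eqref{eq:top} yield $|g|\le C(nr_n)^{-1/2}\le C$. In this case the claim follows from the Cauchy-Schwarz inequality.

\smallskip
\emph{Step 3: the lower edge.} Consider any $\zeta$ off the band with $|\zeta-\zeta_-|<c_0$. Let $M_-$ and $\Phi_-$ be the values of $M$ and $\Phi$ at $\zeta_-$, and let $\tau=\mathcal D(\kappa_-)/2=\pm1$. By \eqref{eq:disc}, $\chi=\tau e^{-\gamma}$ with $\Re\gamma>0$ and $|\gamma|^2\asymp|\zeta-\zeta_-|$. Therefore
\[
\Pi=\frac{1-\tau M_-}{2\gamma}+O(1),\qquad \Phi=\Phi_-+O(|\gamma|^2),\qquad \frac{\kappa}{\kappa_-}=1+O(|\gamma|^2),
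\]
and $|e^{-\gamma(j-j')}-1|\le|\gamma|(j-j')$ for $j\ge j'$.

The real matrix $1-\tau M_-$ has trace and determinant zero. So $(1-\tau M_-)J$ is symmetric of rank at most one, that is, a real multiple of $y_0y_0^\top$ for a real unit vector $y_0$. From \eqref{eq:wide} and \eqref{eq:green} we obtain
\begin{equation}\label{eq:edge}
g(x,x')=\frac{b}{\gamma}\,\psi(x)\psi(x')+O\big(1+|x-x'|\big).
\end{equation}
Here $\psi(x)=\tau^j\Phi_-(x)^\top y_0$ is real, bounded and not identically zero, $b$ is real, and neither depends on $\zeta$.

We claim that $b\ge0$. Let real $z$ increase to $\kappa_-^2$, so that $\gamma\downarrow0$. For fixed $h$, the quantity $\langle(A-z)^{-1}(h/s),h/s\rangle$ increases with $z$, so it cannot tend to $-\infty$. Choosing $h$ of compact support with $\int\psi h\ne0$ in \eqref{eq:edge} proves the claim.

For complex $z$, the first term of \eqref{eq:edge} thus contributes $b\,\Re(1/\gamma)\,|\int\psi h|^2\ge0$. The second contributes at most $C(\int(1+|x|)|h|)^2\le C\int(1+|x|)^4|h|^2$ in modulus.
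\end{proof}

\begin{Proposition}[\underline{No instability from the overlap}]\label{prop:overlap}
Every nonreal exponent satisfies $|\nu|\le C\eps^2$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:two}, we must exclude the case that $\alpha_k\in S$ for all $k$. In that case, by \eqref{eq:imnu}, Lemma~\ref{lem:one} applies to every $\xi_k=-(A-z_k)^{-1}(h_k/s)$. Sum over $k$ and use Parseval's identity and \eqref{eq:w}:
\[
\int_0^T\!\!\int3u^2|\xi|^2\le C\int_0^T\!\!\int(1+|x|)^4u^4|\xi|^2\le C\eps^2\int_0^T\!\!\int u^2|\xi|^2 .
\]
For small $\eps$ this gives $u\xi=0$. Then $h=0$, and so $\xi=0$, a contradiction.
\end{proof}

\subsection{Exponents near the phase mode}

Write $\nu=\eps^2\lambda/3$ with $|\lambda|\le C$. Then
\begin{equation}\label{eq:z1}
z_{\pm1}-1=\eps^2\big(1\pm\lambda+O(\eps^2)\big).
\end{equation}
For $|k|\ge3$, $\sqrt{z_k}$ lies within $\frac15$ of $|k|\omega$. So Lemma~\ref{lem:G}(a) applies to these $k$, and $\dist(z_k,\spec A)\ge|k|/C$.

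\begin{Lemma}[\underline{Exclusion of the adjacent band}]\label{lem:adj}
Every nonreal exponent has $|\lambda|<\frac12$.
\end{Lemma}

\begin{proof}
Suppose $\frac12\le|\lambda|\le C$, and normalize $\sum\|\xi_k\|^2=1$. Then $\sum\int|h_k|^2=O(\eps^4)$, and so
\begin{equation}\label{eq:high}
\sum_{|k|\ge3}|k|\,\|\xi_k\|^2=O(\eps^4).
\end{equation}
Let $k=\pm1$. The differential equation gives $\sup_{I_j}|\xi_k'|\le C\int_{I_j}(|\xi_k|+|h_k|)$. By \eqref{eq:heavy}, the sequence $(\sup_{H_j}|\xi_k|)_j$ is then $O(\eta)$ in $\ell^2$. Since $\int_{H_j}s=\pi/(3\eta)$, the restriction of $\xi_k$ to the heavy layers has norm $O(\sqrt\eta)$. Summing \eqref{eq:proj} in $\ell^2$ and using \eqref{eq:w}, \eqref{eq:z1} and \eqref{eq:high}, we find
\[
\|\xi_{\pm1}-P\xi_{\pm1}\|=O(\delta),\qquad
\big\|(1\pm\lambda)P\xi_{\pm1}-P\big(3(w^0)^2\mathcal P\xi\big)_{\pm1}\big\|=O(\delta).
\]
Write $P\xi_{\pm1}=\sum_ja_j^\pm\varphi_j$. By \eqref{eq:21},
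\[
\begin{pmatrix}\lambda-1&-1\\-1&-\lambda-1\end{pmatrix}\begin{pmatrix}a_j^+\\a_j^-\end{pmatrix}=O(\delta),\qquad 1\le j\le N .
\]
The determinant is $-\lambda^2$, so these amplitudes are $O(\delta)$. On the remaining layers, $(1\pm\lambda)a_j^\pm=O(\delta)$ in $\ell^2$. One of $|1\pm\lambda|$ is at least $1$, so one of $\|\xi_{\pm1}\|$ is $O(\delta)$. By \eqref{eq:krein} and \eqref{eq:high}, so is the other. This contradicts the normalization.
\end{proof}

\begin{Proposition}[\underline{Reduction to a matrix}]\label{prop:F}
There is an even analytic $N\times N$ matrix function $F$ on $|\lambda|<\frac34$, with $F(\bar\lambda)=\overline{F(\lambda)}$, such that a nonreal $\lambda$ in this disc gives an exponent if and only if $\det F(\lambda)=0$. Moreover $\det F(0)=0$, and
\begin{equation}\label{eq:F}
F(\lambda)=K\big(Q+O(\delta)\big)+\frac{\lambda^2}2\big(\mathrm{Id}+O(\delta)\big),\qquad K=\frac{4\eta}{\sqrt3\,\pi\eps^2}.
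\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: definition of $F$.} Let $X_\beta$ be the space of series in odd harmonics with norm $\sum\|\xi_k\|_\beta$, and let $(R(\lambda)h)_k=\eps^2G(z_k)h_k$. By Lemma~\ref{lem:G} and \eqref{eq:z1}, $R(\lambda)=R^0(\lambda)+O(\delta)$ on $X_0$ and on $X_1$. Here $R^0(\lambda)$ acts as $(1\pm\lambda)^{-1}P$ for $k=\pm1$ and as zero otherwise. For $1\le j\le N$ define
\[
e_j=\sigma_j\varphi_j\,(e^{i\omega t}-e^{-i\omega t}),\qquad
\ell_j(\xi)=\frac{\sigma_j}\pi\int\varphi_j(\xi_1-\xi_{-1})\,dx .
\]
Given $c\in\mathbb C^N$, we seek $\xi\in X_\beta$ and numbers $F_1,\dots,F_N$ with
\begin{equation}\label{eq:bordered}
\xi=R(\lambda)\Big(3w^2\xi+\sum_jF_je_j\Big),\qquad \ell_j(\xi)=c_j .
\end{equation}
First replace $R,w$ by $R^0,w^0$. Then $\xi=\mathcal P\xi$, and $\xi$ vanishes outside $I_1,\dots,I_N$. On $I_j$ write $\xi_{\pm1}=\sigma_j(a_j\pm c_j)\varphi_j$. By \eqref{eq:21} the equations become
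\[
2a_j=\lambda c_j,\qquad F_j=\lambda a_j .
\]
This triangular structure shows that the limit problem has a uniformly bounded inverse, also for arbitrary inhomogeneous terms. By a Neumann series, \eqref{eq:bordered} has a unique solution in $X_0$. It lies in $X_1$, is linear in $c$, and is analytic in $\lambda$. Define $F(\lambda)c=(F_j)_j$. Then $F(\lambda)=\frac12\lambda^2\,\mathrm{Id}+O(\delta)$.

The substitution $\xi_k\mapsto-\xi_{-k}$ preserves $e_j$ and $\ell_j$ and replaces $\lambda$ by $-\lambda$, so $F$ is even. Conjugating the coefficients $\xi_k$ gives $F(\bar\lambda)=\overline{F(\lambda)}$. The maximum principle, applied to $(F(\lambda)-F(0))/\lambda^2-\frac12\mathrm{Id}$, yields
\begin{equation}\label{eq:Feven}
F(\lambda)=F(0)+\tfrac12\lambda^2\big(\mathrm{Id}+O(\delta)\big).
\end{equation}

\emph{Step 2: zeros of $\det F$ are the exponents.} Let $\xi$ belong to a nonreal exponent. Its coefficients are bounded functions, and Lemma~\ref{lem:G}(a) gives $\sup|\xi_k|\le C|k|^{-1}\|h_k\|_{L^2}$ for $|k|\ge3$. This is summable. Hence $\sum\sup|h_k|<\infty$, and a second application of the lemma gives $\xi\in X_0$. So $\xi$ solves \eqref{eq:bordered} with all $F_j=0$ and $c_j=\ell_j(\xi)$. By uniqueness $c\ne0$, and thus $\det F(\lambda)=0$.

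Conversely, a nonzero $c\in\ker F(\lambda)$ gives a nonzero solution $\xi\in X_1$ of \eqref{eq:modes}. Two applications of Lemma~\ref{lem:G}(a), together with \eqref{eq:w}, give $\sum k^2\sup e^{|x|}|\xi_k|<\infty$. So $e^{i\nu t}\xi$ is a solution of \eqref{eq:lin} with finite energy.

At $\lambda=0$, equation \eqref{eq:modes} is solved by the phase mode $v$, with $v_k=\frac32kw_k$, which is a multiple of $\partial_tu$. Hence $\det F(0)=0$.

\smallskip
\emph{Step 3: computation of $F(0)$.} The bound $F(0)=O(\delta)$ is not enough, because $K$ may be much smaller than $\delta$. We use Green's identity instead. Let $|c|=1$ and let $\xi$ solve \eqref{eq:bordered} at $\lambda=0$. In $X_0$ we have
\[
\xi=\sum c_je_j+O(\delta),\qquad v=\sum e_j+O(\delta).
\]
The coefficients satisfy
\[
\xi_k''+z_ks\xi_k=3(u^2\xi)_k+\eps^2\sum_jF_j(e_j)_k,\qquad v_k''+z_ksv_k=3(u^2v)_k .
\]
Cross-multiply, subtract, integrate over $I_j$ and sum over $k$. The potential terms cancel because $(u^2)_l=(u^2)_{-l}$. This leaves
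\begin{equation}\label{eq:wronski}
\pi\eps^2\,\ell_j(v)\,F_j=\sum_k\big[\xi_k'v_k-\xi_kv_k'\big]_{x_j}^{x_j+\pi},\qquad \ell_j(v)=1+O(\delta).
\end{equation}
By \eqref{eq:heavy}, every interface value carries a factor $\eta$. So the terms with $|k|\ge3$ contribute $O(\eta\delta)$ in total.

Let $f$ be one of $\xi_{\pm1},v_{\pm1}$, and write $f=\sum f_j\varphi_j+O(\delta)$ in $Y_0$. Formula \eqref{eq:heavy}, with $\kappa=1+O(\eps^2)$ and a source of size $O(\eps^2)$, gives
\begin{align*}
f'(x_j)&=f_j+O(\delta),& f(x_j)&=-\tfrac{\eta}{\sqrt3}(f_j+2f_{j-1})+O(\eta\delta),\\
f'(x_j+\pi)&=-f_j+O(\delta),& f(x_j+\pi)&=-\tfrac{\eta}{\sqrt3}(f_j+2f_{j+1})+O(\eta\delta).
\end{align*}
Here $f_j=\pm\sigma_jc_j$ for $\xi_{\pm1}$ and $f_j=\pm\sigma_j$ for $v_{\pm1}$, with $\sigma_j=c_j=0$ outside $1\le j\le N$. Each of $k=\pm1$ therefore contributes
\[
\frac{2\eta}{\sqrt3}\sum_{i=j\pm1}\sigma_j\sigma_i(c_j-c_i)+O(\eta\delta)=\frac{2\eta}{\sqrt3}(Qc)_j+O(\eta\delta)
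\]
to \eqref{eq:wronski}. So $F(0)=K(Q+O(\delta))$, and \eqref{eq:F} follows from \eqref{eq:Feven}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(ii)]
By Proposition~\ref{prop:overlap}, Lemma~\ref{lem:adj} and Proposition~\ref{prop:F}, the nonreal exponents correspond exactly to the nonreal zeros of $\det F$. Put $\lambda^2=-2K\vartheta$. Since $F$ is even, it is analytic in $\vartheta$, on a disc whose radius tends to infinity as $\delta\to0$. There,
\[
K^{-1}F=Q-\vartheta\,\mathrm{Id}+O\big(\delta(1+|\vartheta|)\big).
\]
This matrix is invertible for $|\vartheta|\ge\|Q\|+1$. By Rouch\'e's theorem its determinant has exactly $N$ zeros, one within $O(\delta)$ of each of the simple eigenvalues of $Q$. By conjugation symmetry these zeros are real. The one near $0$ is exactly $0$, since $\det F(0)=0$.

Zeros with $\vartheta\le0$ give real $\lambda$. Each of the $n_+$ positive zeros $\vartheta=\mu_i+O(\delta)$ gives two exponents $\nu=\pm i\Lambda_i$, with $\Lambda_i^2=\frac29\eps^4K\vartheta$. This is \eqref{eq:rate}.
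\end{proof}

\section{Conclusions and Future Challenges}

We have shown that the continuum $\phi^4$ equation with periodic step coefficients has spectrally stable breathers, and that they can occupy any prescribed number of layers. This settles the question of spectral stability raised in \cite{CCK24}. For the other sign patterns we have proved instability, counted the unstable multipliers and computed them to leading order. The overlapping bands are harmless for three reasons: the discriminant has period $2\omega$, the mass is positive, and the nonlinearity is hard. These properties may guide the design of other media.

The theorem has limits. It requires high contrast, and we have not computed $\delta_0$. It concerns the second gap, so it neither confirms nor contradicts the computations of \cite{CCK24} in the first gap at $p=0.45$. It also does not reach the band edge, where the breathers spread over many layers and the multiplier associated with translation is expected to be exponentially close to $1$.

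Nonlinear stability remains open. The overlapping bands that cause no linear instability could still exchange energy with the breather at higher order. It would be of interest to know on what time scale, if any, this happens.

\end{document}
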